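\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{lemma}{\indent Lemma}[section]
\newtheorem{corollary}{\indent Corollary}[section]
\newenvironment{proof}[1][Proof.]{\par\noindent{\it\bfseries #1}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\LARGE Acceleration of propagation by time delay\\ in degenerate diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the invasion speed of a population with porous medium diffusion $(u^m)_{xx}$ and maturation delay $r$. For nondecreasing birth functions, Xu, Ji, Mei and Yin proved that this speed equals the speed of the sharp traveling wave, and that the delay lowers it. We show that, for the Mackey--Glass birth function $pu/(1+u^k)$ with $k>m$, the invasion can be much faster than the wave, and a longer delay can speed it up. If $r$ is large, then for any given compactly supported initial datum and all large $p$, the population spreads at a speed of exact order $p^{\frac{m-1}{2m}}r^{-1}\exp\big(\frac{(m-1)^2}{m+1}r\big)$. Every sharp wave has a speed of order $p^{\frac{m-1}{2m}}r^{-\frac{m+1}{2m}}$. Thus the invasion outruns the minimal wave by a factor that is exponentially large in the delay. The cause is a stop-and-go motion of the free boundary, which we describe for all large times. The proof follows the free boundary through one cycle and needs no comparison principle for the delayed equation.
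\end{abstract}

\section{Introduction}

This paper is about the delayed porous medium equation
\begin{equation}\label{main}
\begin{cases}
u_t=(u^m)_{xx}-u+b(u(t-r,x)), & x\in\mathbb R,\ t>0,\\
u(s,x)=u_0(s,x), & x\in\mathbb R,\ s\in[-r,0],
\end{cases}
\end{equation}
with $m>1$. Here $u$ is the density of adults, $r$ is the time needed to mature, and $b$ is the birth function. The death rate and the diffusion coefficient are normalized to one. Since the diffusion degenerates at $u=0$, a compactly supported population has finite edges
$$h_-(t)=\inf\{x:u(t,x)>0\},\qquad h_+(t)=\sup\{x:u(t,x)>0\}.$$
The basic question is how fast they move.

For linear diffusion, the classical answer is that the population spreads at the minimal speed of traveling waves. This goes back to Aronson and Weinberger \cite{AW}, and it was extended to delayed equations and monotone semiflows in \cite{TZ,LZ}. It remains true for non-monotone birth functions with $b(s)\le b'(0)s$, such as the Mackey--Glass function \cite{MG}
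\begin{equation}\label{MG}
b(s)=\frac{ps}{1+s^k}.
\end{equation}
The reason is that $b$ lies between two nondecreasing functions with the same slope at zero, and this slope determines the speed \cite{Thieme,FZ}.

For degenerate diffusion without delay, the same principle holds. The minimal wave is then sharp, that is, it vanishes on a half-line. See \cite{MOH} for the speed and \cite{DQZ} for convergence to the wave.

For degenerate diffusion with delay and nondecreasing $b$, Xu, Ji, Mei and Yin proved that the sharp wave is unique, has the minimal speed, and is slowed down by the delay \cite{XJMY-var}. In \cite{XJMY} they showed that compactly or semi-compactly supported solutions propagate at this speed. Mei, Xu and Yin \cite{MXY} proved that the speed decreases with $r$. For unimodal $b$, sharp waves were constructed in \cite{XJMY-osc}, but their relation to the Cauchy problem was not determined. Ecological models suggest that this case may be different. Sullivan et al.\ \cite{SLM} found fluctuating invasion speeds in simulations of integrodifference equations with density-dependent growth and dispersal. Nestor and Li \cite{NL} constructed periodic traveling waves for such an equation with a strong Allee effect.

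The non-monotone problem has two difficulties. There is no comparison principle. Also, the speed is not determined by $b'(0)$, so the monotone envelopes of $b$ give different upper and lower bounds. We therefore follow the edge directly. Ahead of the position that it occupied $r$ time units earlier, no new adults appear. In this region we obtain sharp estimates by reflection, scaling and regularity theory.

Our aim is to find the order of the propagation speed when $p$ and $r$ are large. It is not the order of the wave speed. Section 2 treats the Cauchy problem and Section 3 the waves.

We now state the results. Put
$$\lambda=m-1,\qquad q=\frac{m+1}{m-1},\qquad \gamma=\frac1q,\qquad \sigma=\gamma\lambda=\frac{(m-1)^2}{m+1},\qquad \alpha=\frac{m-1}{2m}.$$
We assume that $b$ is Lipschitz continuous, that $b(0)=0$, and that for some $k>m$, $a\ge1$ and $p\ge1$,
\begin{equation}\label{H}
\frac{ps}{a(1+s)^k}\le b(s)\le\frac{ap}{(1+s)^{k-1}}+p^{1/m},\qquad s\ge0.
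\end{equation}
The function \eqref{MG} satisfies \eqref{H} with $a=2^{k-1}$. A \emph{sharp wave} is a bounded continuous solution $\phi(x+ct)$, $c>0$, with $\phi=0$ on $(-\infty,0]$ and $\phi>0$ on $(0,\infty)$. The \emph{minimal wave speed} $c^*$ is the infimum of the speeds of all bounded nonnegative waves, sharp or not, with $\phi(-\infty)=0<\liminf_{\xi\to\infty}\phi(\xi)$. We recall the existence theorem, which applies to \eqref{MG} for large $p$.

\begin{theorem}[\cite{XJMY-osc}]\label{th-exist}
Let $b\in C^1$ be nonnegative, with exactly one positive local extremum point, which is its global maximum point. Suppose that $b(0)=0$, $b'(0)>1$, $b(\kappa)=\kappa>0$, $b'(\kappa)<1$, and $s<b(s)\le b'(0)s$ on $(0,\kappa)$. Then for every $m>1$ and $r\ge0$ there is a sharp wave with $\liminf_{\xi\to\infty}\phi(\xi)>0$.
\end{theorem}

Let $v_\pm(t)=|h_\pm(t)-h_\pm(t-1)|$ be the distance covered by an edge in the last unit of time. Our main result is the following.

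\begin{theorem}\label{th-main}
Let $k>m>1$ and $a\ge1$. There are constants $r_0$ and $C$, depending only on $m,k,a$, with the following property. Let $r\ge r_0$, and let $u_0\not\equiv0$ be any nonnegative, continuous, compactly supported function on $[-r,0]\times\mathbb R$. Then there is $p_0$ such that, whenever $p\ge p_0$ and $b$ satisfies \eqref{H}, the solution of \eqref{main} has these properties.

{\rm(i)} Both edges satisfy
$$\frac1C\,\frac{p^\alpha e^{\sigma r}}r\le\liminf_{t\to\infty}\frac{|h_\pm(t)|}t\le\limsup_{t\to\infty}\frac{|h_\pm(t)|}t\le C\,\frac{p^\alpha e^{\sigma r}}r .$$

{\rm(ii)} For all large $t$, $u(t,x)\ge C^{-1}e^{-r}p^{1/k}$ on $[h_-(t-1),h_+(t-1)]$.

{\rm(iii)} For each edge there are times $t_n\to\infty$ with $|t_{n+1}-t_n-(2+\gamma)r|\le C$ such that $p^{-\alpha}v_\pm(t_n+s)$ lies between $C^{-1}$ and $C$ times
$$\begin{cases}
e^{-\lambda s}, & 1\le s\le r-1,\\
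e^{\sigma(s-r)}, & r+C\le s\le 2r,\\
e^{\sigma r-\lambda(s-2r)}, & 2r\le s\le t_{n+1}-t_n.
\end{cases}$$
\end{theorem}

The sharp waves obey a different law.

\begin{theorem}\label{th-wave}
There is $C=C(m,k,a)$ such that, if $r\ge1$, $p\ge Cr^q$ and \eqref{H} holds, then the speed of every sharp wave satisfies
$$C^{-1}p^\alpha r^{-\frac{m+1}{2m}}\le c\le Cp^\alpha r^{-\frac{m+1}{2m}}.$$
\end{theorem}

Combining the three theorems gives the following corollary.

\begin{corollary}\label{cor}
Let $b$ be the Mackey--Glass function with $k>m$, and let $u_0=u_0(x)\not\equiv0$ be nonnegative, continuous and compactly supported. There is $C=C(m,k)$ such that the following hold.

{\rm(i)} If $r\ge r_0$ and $p$ is large, then
$$\liminf_{t\to\infty}\frac{|h_\pm(t)|}t\ge C^{-1}r^{-\alpha}e^{\sigma r}\,c^*.$$

{\rm(ii)} If $r_0\le r_1<r_2$ and $p$ is large, then the lower propagation speed for the delay $r_2$ is at least $C^{-1}(r_1/r_2)e^{\sigma(r_2-r_1)}$ times the upper propagation speed for the delay $r_1$.
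\end{corollary}

Sharp waves and the data in Corollary \ref{cor} both belong to the class considered in \cite[Theorem 1.2]{XJMY}. Hence that theorem cannot be extended to \eqref{MG} with any value of the speed. Planar solutions give the same conclusion in $\mathbb R^n$.

The mechanism is as follows, with lengths in units of $p^\alpha$ and densities in units of $p^{1/m}$. Most births near an edge occur in a thin layer of low density. Their number is inversely proportional to the speed of the edge. Without new adults the edge slows down like $e^{-\lambda t}$, so the number of births grows. The offspring mature only $r$ time units later. By then the speed has dropped to $e^{-\lambda r}$, and a cohort of mass $e^{\lambda r}$ is already maturing. This mass spreads over a distance $e^{\gamma\lambda r}$. The edge is then too fast to produce many offspring, and the cycle restarts.

An unstable positive equilibrium is not needed for this. Add $p^{1/m}\chi(s)$ to \eqref{MG}, where $\chi$ is a fixed smooth function that rises from $0$ to $1$ on a compact interval beyond the maximum point of \eqref{MG}. For large $p$ all three theorems apply. Moreover $|b'(\kappa)|=O(p^{1-k/m})$, so $\kappa$ is linearly stable for every delay.

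The scope of Theorem \ref{th-main} has three limits. The threshold $p_0$ depends on $r$ and $u_0$. We do not prove that $h_\pm(t)/t$ converges. Finally, Nicholson's function $pse^{-s}$ is not covered, because the lower bound in \eqref{H} is used to control the births far behind the edge.

\section{Proof of the main result}

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $m,k,a$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Statements are made for the right edge, with $h=h_+$ and $v=v_+$. They hold for the left edge by reflection.

The first four lemmas concern the equation with a given source,
\begin{equation}\label{L}
\mathcal Lu:=u_t-(u^m)_{xx}+u=f\ge0,
\end{equation}
where $f$ and the initial value are bounded and nonnegative, with compact support in $x$ on bounded time intervals. We use the standard theory \cite{Vbook}. The weak solution is continuous for positive times, has compact support, and satisfies $(u^m)_x\in L^2$ on bounded time intervals. The comparison principle holds, $\frac d{dt}\int u=\int f-\int u$, and $h$ is nondecreasing. Problem \eqref{main} is solved by applying this theory on successive intervals of length $r$.

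Define the pressure and the mass function by
$$P=\frac m\lambda u^\lambda,\qquad M(t,x)=\int_x^\infty u(t,x')\,dx'.$$
The map $u\mapsto\ell^{1-q}u(t,\ell x)$ preserves the form of \eqref{L}. It divides lengths by $\ell$ and masses by $\ell^q$. In regions where $f=0$, the substitution
\begin{equation}\label{tau}
F=e^{t-t_0}u,\qquad \tau=\frac{1-e^{-\lambda(t-t_0)}}\lambda
\end{equation}
gives $F_\tau=(F^m)_{xx}$, with pressure $\Pi=e^{\lambda(t-t_0)}P$. Solutions of this equation are smooth where they are positive. We use two more facts about them.
\begin{itemize}
\item On the whole line, $\|F(\tau)\|_\infty\lesssim\|F(0)\|_1^{2/(m+1)}\tau^{-1/(m+1)}$ \cite{Vbook}.
\item In a rectangle, $|\Pi_x|$ is bounded in terms of $m$, $\sup\Pi$ and the distance to the parabolic boundary \cite{Aronson}.
\end{itemize}

The first lemma is a version, allowing a source behind the edge, of a velocity estimate of V\'azquez \cite{V84}. The comparison of mass functions, used here and in Lemma \ref{le-mass}, is his shifting comparison \cite{V83}.

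\begin{lemma}[Lower bound at the edge]\label{le-edge}
Let $u$ solve \eqref{L} for $t\ge t_0$. Suppose that $h(t_0)\le y$ and that $f=0$ in $(t_0,t_1)\times(y,\infty)$. Then, for $t_0<t\le t_1$, the function $u(t,\cdot)$ is nonincreasing on $[y,\infty)$, and
\begin{align}
-P_x(t,x)&\ge\frac{\gamma(x-y)}{e^{\lambda(t-t_0)}-1},&& y<x<h(t),\label{slope}\\
P(t',x)&\ge\frac\gamma2\,\frac{(h(t)-y)_+^2-(x-y)^2}{e^{\lambda(t'-t_0)}-1},&& x\in\mathbb R,\ t'\ge t.\label{parab}
\end{align}
Moreover, $(h(t)-y)_+\,\tau^{-1/(m+1)}$ is nondecreasing on $(t_0,t_1]$.
\end{lemma}

\begin{proof}
Take $y=0$. For $z\ge0$, the function $u(t,2z-x)$ is a supersolution in $x>z$, and it agrees with $u$ at $x=z$. Hence $u(t,2z-x)\ge u(t,x)$ for $x\ge z$. This gives the monotonicity of $u(t,\cdot)$, and also $u(t,-x)\ge u(t,x)$ for $x\ge0$.

Let $G(\tau,x)=\int_x^\infty F$. In $x>0$ we have $G(0,\cdot)=0$ and
$$G_\tau=(|G_x|^{m-1}G_x)_x=-(F^m)_x\ge0 .$$
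For $\theta>1$, the function $G^\theta(\tau,x)=G(\theta^{m+1}\tau,\theta x)$ solves the same equation with the same initial value, and $G^\theta\ge G$ at $x=0$. Testing the difference of the equations with $(G-G^\theta)_+$ gives $G^\theta\ge G$. Comparing supports proves the last assertion. Differentiating at $\theta=1$ gives $(m+1)\tau G_\tau+xG_x\ge0$. Since $G_\tau=-F\Pi_x$ and $G_x=-F$, this is \eqref{slope}. The case $t=t_1$ is included, because we may continue the solution with zero source.

Integrating \eqref{slope} from $x$ to $h(t)$ and reflecting, we get \eqref{parab} for $t'=t$. So at time $t$ the function $F$ lies above a Barenblatt solution that started from $x=0$ at $\tau=0$. The pressure of that solution is $(\rho(\tau)^2-x^2)_+/(2(m+1)\tau)$, with $\rho$ increasing. Comparison gives \eqref{parab} for $t'\ge t$.
\end{proof}

We record two consequences. If, in Lemma \ref{le-edge}, $t-t_0\le T$ and $h(t)>y$, then
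\begin{equation}\label{edge}
P(t,x)\ge C_T^{-1}(h(t)-y)(h(t)-x)\ \text{ on }[y,h(t)],\qquad (h(t)-y)^q\le C_TM(t,y).
\end{equation}
Next, if $s\ge0$ and $f=0$ in $(t-1,t+s)\times(h(t-1),\infty)$, then
\begin{equation}\label{decel}
v(t+s)\ge c_1e^{-\lambda s}v(t),\qquad c_1=\frac{1-e^{-\lambda}}{m+1}.
\end{equation}
Indeed, the last assertion of the lemma, with $t_0=t-1$ and $y=h(t-1)$, gives
$$v(t+s)\ge\big(h(t+s)-y\big)\Big[1-\Big(\frac{1-e^{-\lambda s}}{1-e^{-\lambda(s+1)}}\Big)^{\frac1{m+1}}\Big],$$
and $h(t+s)-y\ge v(t)$.

\begin{lemma}[Spreading of mass]\label{le-spread}
There is $c_0=c_0(m)>0$ with the following property. Let $u$ solve \eqref{L}, let $I=[z-\rho,z+\rho]$, and suppose that
$$\int_Iu(s,x)\,dx+\int_s^{s+1}\!\!\int_If\,dx\,dt\ge\mu,\qquad \rho\le c_0\mu^\gamma .$$
Then $u(t,x)\ge c_0\mu^{1-\gamma}e^{-(t-s)}$ for $t\ge s+2$ and $|x-z|\le c_0\mu^\gamma$.
\end{lemma}

\begin{proof}
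By scaling and translation, take $\mu=1$ and $z=s=0$. By comparison, we may assume that $u(0,\cdot)$ is supported in $I$, that $f$ is supported in $[0,1]\times I$, and that their total mass is $1$. Then $\|u(2)\|_1\ge e^{-2}$ and $\|u(2)\|_\infty\lesssim1$. So the support of $u(2,\cdot)$ has diameter at least some $2d=2d(m)>0$. After a reflection, $h(2)\ge d$. If $\rho\le d/5$ and $|x|\le d/5$, then \eqref{parab} with $y=\rho$ gives $P(t,x)\gtrsim e^{-\lambda t}$ for $t\ge2$.
\end{proof}

To measure the mass near the edge, fix $A>0$ with $A^{m-1}q^m(q+1)=\frac12$, and put
$$Q(z)=Az_+^q,\qquad N(t)=\sup_{x\in\mathbb R}\big[M(t,x)-Q(h(t)-x)\big]\ge0 .$$

\begin{lemma}[Mass near the edge]\label{le-mass}
Let $u$ solve \eqref{L}. Suppose that $S\ge0$ and $\int_x^\infty f(t,x')\,dx'\le\frac12Q(h(s)-x)+S(t)$ for all $x$ and all $t\in[s,s_1]$. Then, for these $x$ and $t$,
$$M(t,x)\le Q(h(s)-x)+N(s)e^{-(t-s)}+\int_s^te^{-(t-t')}S(t')\,dt'.$$
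\end{lemma}

\begin{proof}
We have $M_t-(|M_x|^{m-1}M_x)_x+M=\int_x^\infty f$. Call the right side of the claimed inequality $\overline M$. By the choice of $A$,
$$\overline M_t-(|\overline M_x|^{m-1}\overline M_x)_x+\overline M=\tfrac12Q(h(s)-x)+S(t).$$
The function $(M-\overline M)_+$ has compact support in $x$ and vanishes at $t=s$. Testing with it shows that it vanishes for all $t\in[s,s_1]$.
\end{proof}

The next lemma describes an edge that receives no new mass nearby. It is essential that $J_0$ does not depend on $J$, since this keeps the constants from growing from one cycle to the next. Step II of the proof is a local, quantitative form of the $C^1$ regularity of moving interfaces \cite{CF}.

\begin{lemma}[Free deceleration]\label{le-free}
There is $J_0=J_0(m)\ge1$, and for every $J\ge1$ there are $T_J\ge2$ and $\eta_J,C_J>0$, with the following property. Let $u$ solve \eqref{L} on $[t_0-1,t_*]$, where $t_*\ge t_0+T_J$, and let $\ell=v(t_0)>0$. Suppose that $f=0$ for $x>h(t_0-1)$ and that
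\begin{equation}\label{hyp}
M(t,x)\le Q(h(t_0)-x)+\big(Je^{-(t-t_0)}+\eta_J\big)\ell^q,\qquad t_0\le t\le t_*,\ x\in\mathbb R .
\end{equation}
Then $h(t_*)-h(t_0)\le C_J\ell$. On $[t_0+T_J,t_*]$ the function $v$ is continuous, and
\begin{gather}
v(t)\le C_J\ell e^{-\lambda(t-t_0)},\qquad N(t)\le J_0v(t)^q,\label{free1}\\
P(t,x)\le2v(t)(h(t)-x)\quad\text{for }0\le h(t)-x\le\ell/C_J .\label{free2}
\end{gather}
\end{lemma}

\begin{proof}
Normalize $t_0=0$, $h(0)=0$ and $\ell=1$. We use the variables \eqref{tau} and put $W=-\Pi_x$ and $\tau_*=\tau(t_*)$.

Step I. \emph{Bounds for $W$.} By \eqref{slope}, with initial time $-1$ and $y=-1$, we have $W\ge w_0:=\gamma e^{-\lambda}$ for $0\le x<h(t)$. By \eqref{decel}, $h(t)\ge4d:=c_1e^{-\lambda}$ for $t\ge1$. Monotonicity in $x$ and \eqref{hyp} give
\begin{equation}\label{sup}
u(t,x)\le M(t,0)/d\le(Je^{-t}+\eta_J)/d,\qquad x\ge d.
\end{equation}
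Let $\theta=\lambda/(24\lambda+32)$. If $\eta_J$ is below a constant depending only on $m$, then $P\le\theta d^2$ for $x\ge d$ and $t\ge T_1$, with some $T_1=T_1(J)$. For $z\ge2d$, consider
$$\overline P=g(t)+\theta d^2\xi^4,\qquad \xi=\frac{x-z}d\in[-1,1],\qquad g(t)=\frac{2\theta d^2}{1+e^{\lambda(t-T_1)}} .$$
This is a supersolution of the pressure equation $P_t=\lambda PP_{xx}+P_x^2-\lambda P$, because
\begin{align*}
\lambda\overline P\,\overline P_{xx}+\overline P_x^2-\lambda\overline P
&\le-\lambda g+12\lambda\theta g\xi^2-\tfrac\lambda2\theta d^2\xi^4\\
&\le-\lambda g+\frac{72\lambda\theta g^2}{d^2}\le-\lambda g+\frac{\lambda g^2}{2\theta d^2}=g'.
\end{align*}
Also $\overline P\ge\theta d^2$ at $t=T_1$ and at $\xi=\pm1$. Hence $P(t,z)\le g(t)$ for $t\ge T_1$. Together with \eqref{sup}, this bounds $\Pi$ in $x\ge2d$, $0\le t\le t_*$, in terms of $J$. The interior gradient estimate gives $w_1=w_1(J)$ such that
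\begin{equation}\label{Wbound}
w_0\le W\le w_1\qquad\text{for }3d\le x<h(t),\ 1\le t\le t_* .
\end{equation}

Step II. \emph{Decay of the oscillation of $W$.} In the region \eqref{Wbound} we may use $\Pi$ as the space variable, and its range contains $(0,w_0d)$. Differentiating $\Pi_\tau=\lambda\Pi\Pi_{xx}+\Pi_x^2$ and changing variables, we get
\begin{equation}\label{hodo}
W_\tau=W^2\big(\lambda\Pi W_{\Pi\Pi}+mW_\Pi\big).
\end{equation}
We regard this as a linear equation with the given coefficient $W^2\in[w_0^2,w_1^2]$. Put $B=3/(mw_0^2)$. For small $\rho$, let $o(\rho)$ be the oscillation of $W$ on
$$D_\rho=(\tau_*-(B+2)\rho,\ \tau_*]\times(0,2\rho).$$
One of the two nonnegative solutions $W-\inf_{D_\rho}W$ and $\sup_{D_\rho}W-W$ is at least $o(\rho)/2$ at the point $(\tau_*-(B+1)\rho,\rho)$. Call it $Z$. After both variables are divided by $\rho$, equation \eqref{hodo} is uniformly parabolic for $\rho/2<\Pi<2\rho$. The Krylov--Safonov Harnack inequality \cite{KS} gives $\vartheta=\vartheta(J)\in(0,1)$ such that
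$$Z(\tau,\rho)\ge\vartheta\,o(\rho)\qquad\text{for }\tau_1:=\tau_*-B\rho\le\tau\le\tau_* .$$
The function $\Pi^{-1/\lambda}$ solves the linear equation. So for every $\epsilon>0$,
$$\frac{\vartheta\,o(\rho)}{3\rho}\big(\Pi-\rho+mw_0^2(\tau-\tau_1)\big)-\epsilon\Pi^{-1/\lambda}$$
is a subsolution in $(\tau_1,\tau_*]\times(0,\rho)$. It lies below $Z$ at $\tau=\tau_1$, at $\Pi=\rho$, and near $\Pi=0$. Applying the maximum principle and letting $\epsilon\to0$, we find $Z\ge\vartheta\,o(\rho)/3$ for $\Pi\le\rho$ and $\tau\ge\tau_*-B\rho/3$. Therefore $o(\rho')\le(1-\vartheta/3)\,o(\rho)$, where $\rho'/\rho$ depends only on $m$. After finitely many steps the oscillation is at most $w_0$. We obtain $\rho=\rho(J)$ and $V\in[w_0,w_1]$ with
$$V\le W\le2V\qquad\text{in }D_\rho .$$

Step III. \emph{Conclusion.} Take $T_J\ge T_1+2$ so large that $e^{-\lambda(T_J-1)}/\lambda<B\rho$. Then $\tau(t)>\tau_*-B\rho$ for $t\ge T_J-1$. The curves on which $\int_x^\infty F$ is constant have velocity $dx/d\tau=W$. By \eqref{Wbound}, they converge uniformly to the edge as the constant tends to zero. Hence $V\le dh/d\tau\le2V$ for $t\ge T_J-1$. It follows that $v$ is continuous on $[T_J,t_*]$ and that
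$$Ve^{-\lambda t}\le v(t)\lesssim Ve^{-\lambda t}.$$
This proves the first part of \eqref{free1}. It also gives $P\le2v(t)z$ for $0\le z:=h(t)-x\le\rho_1:=\min\{d,\rho/w_1\}$, which is \eqref{free2}.

For $z\le\rho_1$, we deduce from Young's inequality that
$$M(t,x)\le Cv(t)^{1/\lambda}z^{m/\lambda}\le Q(z)+J_0v(t)^q,$$
where $C$ and $J_0$ depend only on $m$. Now increase $T_J$ and decrease $\eta_J$ so that $Je^{-T_J}+\eta_J\le Q(\rho_1)$. For $z\ge\rho_1$, we use \eqref{hyp} and $h(t)\ge\rho_1$ to get
$$M(t,x)\le Q(z-\rho_1)+Q(\rho_1)\le Q(z).$$
Thus $N(t)\le J_0v(t)^q$. Finally, $h(T_J)$ is bounded in terms of $J$ by \eqref{edge} and \eqref{hyp}, and $h(t_*)-h(T_J)\le2w_1/\lambda$.
\end{proof}

We return to \eqref{main}. Let $s_0<0$ be the infimum of the times at which $u_0(s,\cdot)\not\equiv0$. There are no births before the time $s_0+r$, so up to that time the solution does not depend on $b$. Moving the origin of time there, we may assume that $u_0\not\equiv0$ on $[-r,-r+1]\times\mathbb R$.

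Put $\varepsilon=p^{-1/m}$, and replace $u$ by $\varepsilon u$ and $x$ by $\varepsilon^{\lambda/2}x=p^{-\alpha}x$. Equation \eqref{main} keeps its form, and \eqref{H} becomes
\begin{equation}\label{Hs}
\frac{\varepsilon^{-\lambda}\,s/\varepsilon}{a(1+s/\varepsilon)^k}\le b(s)\le\frac{a\,\varepsilon^{-\lambda}}{(1+s/\varepsilon)^{k-1}}+1 .
\end{equation}
In particular, $b(s)\gtrsim\varepsilon^{-\lambda}$ if $s\asymp\varepsilon$. With $\omega=\varepsilon^{1-m/k}$, we also have
\begin{equation}\label{tail}
\omega^ks^{1-k}\lesssim b(s)\le a\,\omega^ks^{1-k}+1\qquad\text{for }s\ge\varepsilon .
\end{equation}
Since $k-1>\lambda$, the function $(1+z^{1/\lambda})^{1-k}$ is integrable on $(0,\infty)$. So \eqref{Hs} gives, for $\zeta>0$,
\begin{equation}\label{layer}
U(z)^\lambda\gtrsim\zeta z\ \text{ on }[0,L]\quad\Longrightarrow\quad\int_0^Lb(U(z))\,dz\le\frac C\zeta+L .
\end{equation}

From now on, $r\ge r_0$, where $r_0\ge6$ is large in terms of $m,k,a$. The symbol $C'$ denotes constants that may also depend on $r$ and $u_0$, but not on $\varepsilon$. The number $\varepsilon$ is taken small after $r$ and $u_0$ have been fixed. We write $f(t,x)=b(u(t-r,x))$. The rescaled datum is at most $C'\varepsilon$ and is supported in $|x|\le R:=C'\varepsilon^{\lambda/2}$. Define the large number $\ell_0$ by $\ell_0^q=\varepsilon^{-\lambda/2}$.

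\begin{lemma}[The first generation]\label{le-first}
We have $\pm h_\pm(2)\ge\ell_0/C'$ and $v_\pm(3)\ge\ell_0/C'$. For $0\le t\le r+3$, we have $\|u(t)\|_1\le C'\ell_0^q$ and $|h_\pm(t)|\le C'\ell_0$.
\end{lemma}

\begin{proof}
For $t\le r$, the source is supported in $[-R,R]$ and $\int f\,dx\le C'\ell_0^q$. The lower bound in \eqref{Hs} gives $\int_0^1\!\int f\ge\ell_0^q/C'$. Lemma \ref{le-spread} yields $h(2)\ge\ell_0/C'$, and then \eqref{decel} and the last assertion of Lemma \ref{le-edge}, with $t_0=0$ and $y=R$, yield $v(3)\ge\ell_0/C'$. The mass identity and \eqref{edge} give the upper bounds for $t\le r$.

For $t\le3$, we have $\int_{-R}^Rb(u(t,x))\,dx\le C'\ell_0^q$. If $L=h(t)-R>0$, then \eqref{Hs}, \eqref{edge} and \eqref{layer} give
$$\int_R^{h(t)}b(u(t,x))\,dx\lesssim\min\{\varepsilon^{-\lambda}L,\,1/L\}+L\le C'\ell_0^q .$$
The same holds on the left. So $\int f\,dx\le C'\ell_0^q$ also for $r\le t\le r+3$, and the upper bounds extend to these times.
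\end{proof}

Since $h(2)>R$ and $h$ is nondecreasing,
\begin{equation}\label{nosource}
f=0\quad\text{in }(t,t+r)\times(h(t),\infty),\qquad t\ge2 .
\end{equation}
Hence \eqref{decel} can be iterated:
\begin{equation}\label{iter}
v_\pm(t+s)\ge c_1^ne^{-\lambda s}v_\pm(t),\qquad t\ge3,\quad 0\le s\le n(r-1).
\end{equation}
Define
$$t^\sharp=\sup\{t:\ v_\pm\ge e^{-2\lambda r}\text{ on }[3,t]\}.$$
We shall prove that $t^\sharp=\infty$. By Lemma \ref{le-first} and \eqref{iter}, $t^\sharp$ exceeds any fixed time when $\varepsilon$ is small. By \eqref{iter} with $n=5$,
$$v_\pm\ge\nu:=e^{-8\lambda r}\qquad\text{on }[3,t^\sharp+4r].$$

The next lemma shows that the births behind the edge are negligible. We do not need to know whether the solution converges or oscillates there.

\begin{lemma}[Control of the births]\label{le-birth}
There are $\theta\in(0,1]$ and $C_1$, depending only on $m,k,a$, such that for $3\le t\le t^\sharp+4r$,
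\begin{gather}
u(t,x)\ge\theta\omega e^{-r}\qquad\text{for }h_-(t-1)\le x\le h_+(t-1),\label{floor}\\
\int_{\mathbb R}b(u(t,x))\,dx\lesssim\frac1{v_+(t)}+\frac1{v_-(t)}+h_+(t)-h_-(t).\label{total}
\end{gather}
If $r+3\le s\le t\le t^\sharp+5r$ and $t\le s+r$, then
\begin{equation}\label{Mest}
M(t,x)\le Q(h(s)-x)+N(s)e^{-(t-s)}+C_1\int_s^te^{-(t-t')}\Big(1+\frac1{v(t'-r)}\Big)dt'.
\end{equation}
Consequently, $N(t)$ is at most the sum of the last two terms, and this bound holds without the restriction $t\le s+r$.
\end{lemma}

\begin{proof}
We prove \eqref{floor} by induction over time intervals of length one. Let $0\le x\le h(t-1)$. Let $s$ be the smallest number in $\{t,t-1,\dots\}\cap[3,\infty)$ with $x\le h(s-1)$. We apply \eqref{parab} at the time $s$, with $(t_0,y)=(s-2,x)$ if $s\ge4$, and with $(t_0,y)=(0,\max\{x,R\})$ if $s<4$. In both cases $h(s)-y\ge v(s)\ge\nu$ and $|x-y|\le R\le\nu/2$. Therefore $P(t,x)\gtrsim\nu^2e^{-\lambda(t-s)}$. If $t-s\le r+6$, this gives $u(t,x)\ge\omega$, because $\omega\to0$ as $\varepsilon\to0$.

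Suppose that $t-s>r+6$. Let $I=[x-\rho,x+\rho]$ with $\rho=\rho_0\omega^{\lambda/2}\le\nu$, where $\rho_0$ is a small constant. For $t'\in[t-r-2,t-r-1]$ we have $h(t'-1)\ge h(s)\ge x+\nu$ and $h_-(t'-1)\le-\nu$. By the induction hypothesis, $u(t',\cdot)\ge\theta\omega e^{-r}\ge\varepsilon$ on $I$. There are two cases.
\begin{itemize}
\item For some such $t'$, $u(t',\cdot)\ge\omega$ on half of $I$. Then $\int_Iu(t',\cdot)\ge\omega\rho$.
\item For all such $t'$, $\varepsilon\le u(t',\cdot)\le\omega$ on half of $I$. Then \eqref{tail} gives $\int_{t-2}^{t-1}\!\int_If\gtrsim\omega\rho$.
\end{itemize}
In both cases Lemma \ref{le-spread} applies with $\mu\asymp\rho_0\omega^{(m+1)/2}$. Indeed, $\mu^\gamma\asymp\rho_0^\gamma\omega^{\lambda/2}$, so $\rho\le c_0\mu^\gamma$ once $\rho_0$ is fixed small enough. We obtain $u(t,x)\gtrsim\omega e^{-r}$, with a constant that does not depend on $\theta$. Taking this constant as $\theta$, or $1$ if that is smaller, closes the induction.

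By \eqref{floor} and \eqref{tail}, $b(u(t,\cdot))\le C'\omega+1\le2$ on $[h_-(t-1),h_+(t-1)]$. On $[h(t-1),h(t)]$, \eqref{edge} gives $P\gtrsim v(t)(h(t)-x)$, so \eqref{layer} applies. The same is true at the left edge. This proves \eqref{total}, and also
$$\int_x^\infty b(u(t,x'))\,dx'\le\frac C{v(t)}+2(h(t)-x)_++\frac C\nu\,\mathbf 1_{\{x\le h_-(t-1)\}} .$$
Let $y\ge h(t)$. The second term is at most $\frac14Q(y-x)+C$. Where the third term is nonzero, we have $y-x\ge\ell_0/C'$, so this term is at most $\frac14Q(y-x)$. Now \eqref{Mest} follows from Lemma \ref{le-mass}. The bound for $N(t)$ follows from $h(t)\ge h(s)$, and it can be iterated over intervals of length at most $r$.
\end{proof}

For $J\ge1$, choose $K_J\ge1$ with $2C_1\le\eta_JK_J^q$. We call a time $t_0\ge r+3$ \emph{$J$-regular} if
$$v\ge1\ \text{ on }[t_0-r,t_0],\qquad v(t_0)\ge K_J,\qquad N(t_0)\le Jv(t_0)^q .$$
Suppose that $t_0\le t^\sharp+3r$ is $J$-regular and that $r\ge T_J+1$. Then \eqref{nosource} and \eqref{Mest} show that Lemma \ref{le-free} applies with $t_*=t_0+r-1$. We fix $J_1=2J_0$ and $K=K_{J_1}$.

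\begin{lemma}[A first regular time]\label{le-start}
If $\varepsilon$ is small, there is a $J_1$-regular time $t_0'\le t^\sharp$ such that $v\ge1$ on $[3,t_0']$.
\end{lemma}

\begin{proof}
Let $t_0=r+3$. By Lemma \ref{le-first} and \eqref{iter}, $v(t_0)\ge\ell_0/C'$ and $\|u(t_0)\|_1\le Jv(t_0)^q$, where $J$ depends on $r$ and $u_0$ but not on $\varepsilon$. Put $t_0'=t_0+T_J$. Since $T_J$ may exceed $r$, we cannot apply Lemma \ref{le-free} to $u$ itself.

Let $w=u$ for $t\le t_0$, and let $\mathcal Lw=0$ for $t\ge t_0$. Then $w\le u$ and $\|w(t)\|_1\le Je^{-(t-t_0)}v(t_0)^q$. So Lemma \ref{le-free} applies to $w$. With a subscript $w$ for the quantities attached to $w$, this lemma and \eqref{decel} give
$$N_w(t_0')\le J_0v_w(t_0')^q,\qquad v_w(t_0')\ge\ell_0/C'.$$

By \eqref{iter}, $v_\pm\ge\ell_0/C'\ge1$ on $[3,t_0']$, so $t_0'\le t^\sharp$. We apply \eqref{total}, the mass identity and \eqref{edge} on successive unit intervals. This gives $|h_\pm|\le C'\ell_0$ and $\int f\,dx\le C'\ell_0$ on $[t_0,t_0']$. Hence $\|u(t)-w(t)\|_1\le C'\ell_0$ on this interval.

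Put $y=\max\{h_w(t),h(t-1)\}$. Since $w(t,\cdot)$ vanishes beyond $y$, \eqref{edge} gives $h(t)\le y+C'\ell_0^\gamma$. Thus $h-h_w\ge0$ increases by at most $C'\ell_0^\gamma$ per unit of time. At the time $t_0'$ we therefore have
$$v\ge v_w-C'\ell_0^\gamma,\qquad N\le N_w+C'\ell_0 .$$
As $\gamma<1<q$, the time $t_0'$ is $2J_0$-regular when $\ell_0$ is large.
\end{proof}

Fix $T'\ge T_{J_1}$ with $C_{J_1}e^{-\lambda T'}\le\frac12$, and put $K'=Ke^{\lambda T'}/c_1$. These constants depend only on $m,k,a$. The following lemma is the central step.

\begin{lemma}[One cycle]\label{le-cycle}
Let $t_1\le t^\sharp$ be $J_1$-regular with $v(t_1)\le K'$. Then there is a $J_1$-regular time $t_1'$ with $v(t_1')=K$ such that
$$|t_1'-t_1-(2+\gamma)r|\lesssim1,\qquad h(t_1')-h(t_1)\asymp e^{\sigma r},$$
and $v\ge e^{-2\lambda r}$ on $[t_1,t_1']$. Moreover, $v(t_1+s)$ is comparable to the three expressions in Theorem {\rm\ref{th-main}(iii)}, on the corresponding ranges of $s$.
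\end{lemma}

\begin{proof}
Translate so that $t_1=0$ and $h(0)=0$. The constants $T,T_2,T_3,J_2$ below depend only on $m,k,a$, and $r_0$ is chosen after them.

Step I. \emph{Upper bounds.} We have $v\ge1$ on $[-r,0]$ and $N(0)\lesssim1$. By \eqref{iter},
\begin{equation}\label{low}
v(t)\gtrsim e^{-\lambda t},\qquad 0\le t\le2r .
\end{equation}
So $1+1/v(t-r)\lesssim e^{\lambda(t-r)_+}$ on $[0,3r]$. Lemma \ref{le-birth} and the bound $v(t)^q\lesssim M(t,h(t-1))$ from \eqref{edge} give
\begin{equation}\label{up}
N(t)\lesssim e^{\lambda(t-r)_+}\ \text{ on }[0,3r],\qquad v(t)\lesssim e^{\sigma(t-r)_+}\ \text{ on }[1,3r].
\end{equation}

Step II. \emph{The edge almost stops.} Apply Lemma \ref{le-free} from the time $0$, and put $T=T_{J_1}$. With \eqref{low} and \eqref{up}, it gives $v(t)\asymp e^{-\lambda t}$ on $[1,r-1]$ and $h(r-1)\lesssim1$. Summing \eqref{up}, we get
\begin{equation}\label{hup}
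h(r+s)\lesssim e^{\sigma s},\qquad 0\le s\le2r .
\end{equation}
Let $T\le t\le r-1$. By \eqref{edge} and \eqref{free2}, and since $\varepsilon$ is small, $P\asymp v(t)(h(t)-x)$ in the layer
$$\frac{\varepsilon^\lambda}{v(t)}\le h(t)-x\le\frac{2\varepsilon^\lambda}{v(t)} .$$
In this layer $u\asymp\varepsilon$, and so $b(u)\gtrsim\varepsilon^{-\lambda}$. The layer lies in $|x|\le C$. Hence
\begin{equation}\label{births}
\int_{|x|\le C}f(t+r,x)\,dx\gtrsim\frac1{v(t)}\gtrsim e^{\lambda t},\qquad T\le t\le r-1 .
\end{equation}

Step III. \emph{The edge accelerates.} Let $T_2\le s\le r$, where $T_2\ge T+2$. By \eqref{births}, the source has mass at least $\mu\asymp e^{\lambda s}$ in $[r+s-2,r+s-1]\times[-C,C]$. If $T_2$ is large, Lemma \ref{le-spread} applies and gives $h(r+s)\ge c_0\mu^\gamma\gtrsim e^{\sigma s}$. In view of \eqref{hup}, there is an integer $n\lesssim1$ such that
$$h(r+s)-h(r+s-n)\gtrsim e^{\sigma s},\qquad T_2+n\le s\le r .$$
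So $v(r+s-j)\gtrsim e^{\sigma s}$ for some $j\in\{0,\dots,n-1\}$. By \eqref{iter} and \eqref{up},
$$v(r+s)\asymp e^{\sigma s},\qquad T_2+n\le s\le r .$$
Choose $T_3\ge T_2+n$ so that $v(r+s)\ge1$ for $T_3\le s\le r$, and put $t_2=2r+T_3$. By \eqref{iter} and \eqref{up}, $v\asymp e^{\sigma r}$ on $[2r,t_2]$. Thus $v\ge1$ on $[t_2-r,t_2]$. Since $\sigma q=\lambda$,
$$N(t_2)\lesssim e^{\lambda r}\lesssim v(t_2)^q .$$
Hence $t_2$ is $J_2$-regular for some $J_2\lesssim1$, provided that $r_0$ is large.

Step IV. \emph{The edge slows down.} Apply Lemma \ref{le-free} from the time $t_2$. With \eqref{iter} and \eqref{up}, it gives
$$v(t)\asymp e^{\sigma r-\lambda(t-t_2)},\qquad t_2\le t\le t_2+r-1 .$$
On $[t_2+T_{J_2},t_2+r-1]$ the function $v$ is continuous and $N\le J_0v^q$. For large $r_0$ we have $v>K$ on $[t_2,t_2+T_{J_2}]$. We also have $v(t_2+r-1)<K$, because $\sigma=\gamma\lambda<\lambda$. Let $t_1'$ be the first time after $t_2$ at which $v=K$. Then $|t_1'-t_2-\gamma r|\lesssim1$, and $v\ge1$ on $[r+T_3,t_1']$. So $t_1'$ is $J_1$-regular.

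On $[0,r+T_3]$, \eqref{low} gives $v\gtrsim e^{-\lambda r}$, and hence $v\ge e^{-2\lambda r}$. Finally, $h(t_1')\ge h(2r)\gtrsim e^{\sigma r}$, while \eqref{hup} and Lemma \ref{le-free} give $h(t_1')\le h(t_2)+C_{J_2}v(t_2)\lesssim e^{\sigma r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}.]
We construct a sequence of $J_1$-regular times, starting from the one in Lemma \ref{le-start}. Let $t$ be the current term, and suppose that $t\le t^\sharp$.

If $v(t)>K'$, the next term is $t+T'$. By \eqref{decel}, $v\ge K$ on $[t,t+T']$. By Lemma \ref{le-free}, the time $t+T'$ is $J_1$-regular and $v(t+T')\le v(t)/2$. If $v(t)\le K'$, the next term is given by Lemma \ref{le-cycle}. In both cases time advances by at least one, and $v\ge e^{-2\lambda r}$ during the step.

We do the same for the left edge. If $t^\sharp$ were finite, both sequences would pass beyond $t^\sharp$, and $v_\pm\ge e^{-2\lambda r}$ would hold up to a time larger than $t^\sharp$. This contradicts the definition of $t^\sharp$. Hence $t^\sharp=\infty$.

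The first kind of step halves $v$, so it cannot be repeated forever. A step of the second kind ends with $v=K\le K'$, so all later steps are also of the second kind. Let $t_n$ be their starting times. Lemma \ref{le-cycle} gives (iii), and also
$$t_{n+1}-t_n\asymp r,\qquad h(t_{n+1})-h(t_n)\asymp e^{\sigma r}.$$
Since $h$ is monotone, (i) follows when we restore the unit of length $p^\alpha$. Assertion (ii) is \eqref{floor}, because $\omega/\varepsilon=p^{1/k}$.
\end{proof}

\section{Speed of the sharp traveling waves}

We keep the rescaled variables, so that \eqref{Hs} holds. Since $q/(q+1)=(m+1)/(2m)$, Theorem \ref{th-wave} states that $c\asymp r^{-q/(q+1)}$.

\begin{proof}[Proof of Theorem \ref{th-wave}.]
A sharp wave satisfies $c\phi'=(\phi^m)''-\phi+b(\phi(\cdot-cr))$. Put $\varphi(z)=c^{1-q}\phi(cz)$. Integrating from the edge, we get
\begin{equation}\label{wave}
(\varphi^m)'(z)=\varphi(z)+\int_0^z\varphi-\mathcal B(z),\qquad
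\mathcal B(z)=c^{-q}\int_0^{c(z-r)_+}b(\phi(\xi))\,d\xi .
\end{equation}
The function $\mathcal B$ is nondecreasing and vanishes on $[0,r]$. Dropping it and integrating, we find that $\overline\varphi(z)=\max_{[0,z]}\varphi$ satisfies $\overline\varphi^{\,m}\le(z+z^2)\overline\varphi$. Hence
\begin{equation}\label{wup}
\varphi(z)^\lambda\le z+z^2,\qquad z\ge0 .
\end{equation}
On $(0,r]$ we have $(\varphi^m)'>\varphi$, so $\varphi$ is increasing and $\varphi^\lambda\gtrsim z$. Also $(\varphi^m)''\ge\varphi$ there. Multiplying by $(\varphi^m)'$ and integrating gives $(\varphi^m)'\gtrsim\varphi^{(m+1)/2}$. Therefore $\varphi(z)\gtrsim z^{q-1}$ on $[0,r]$.

Step I. \emph{Upper bound for $c$.} Since $\varphi$ is bounded, there is a first point $z_1>r$ at which $(\varphi^m)'=\varphi$. On $[0,z_1]$ the function $\varphi$ is increasing and $\varphi^\lambda\gtrsim z$. The last inequality means that $\phi(\xi)^\lambda\gtrsim c\xi$ for $\xi\le cz_1$. By \eqref{wave} and \eqref{layer},
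$$r^q+r^{q-1}(z_1-r)\lesssim\int_0^{z_1}\varphi=\mathcal B(z_1)\lesssim c^{-q-1}+c^{1-q}(z_1-r).$$
So either $c^{q+1}r^q\lesssim1$ or $cr\lesssim1$. As $r\ge1$, both give $c\lesssim r^{-q/(q+1)}$.

Step II. \emph{Lower bound for $c$.} Integrating \eqref{wave} over $[2r,3r]$ and using \eqref{wup}, we obtain
$$0<\varphi^m(3r)\le Cr^{q+1}-r\,\mathcal B(2r).$$
Hence $\mathcal B(r+1)\le\mathcal B(2r)\lesssim r^q$. For $0\le\xi\le c$ we have $\phi(\xi)^\lambda\asymp c\xi$.

If $c^2<\varepsilon^\lambda$, then $\phi\lesssim\varepsilon$ on $[0,c]$. There \eqref{Hs} gives $b(\phi)\gtrsim p\phi$, so $\mathcal B(r+1)\gtrsim p$. This is impossible when $p\ge Cr^q$ with $C$ large.

Hence $c^2\ge\varepsilon^\lambda$. Then $\phi\asymp\varepsilon$ on $[\varepsilon^\lambda/(2c),\varepsilon^\lambda/c]$, and $b(\phi)\gtrsim\varepsilon^{-\lambda}$ on this interval. It follows that $c^{-q-1}\lesssim\mathcal B(r+1)\lesssim r^q$, which is the lower bound.
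\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}.]
The minimal speed $c^*$ is at most the speed of the wave in Theorem \ref{th-exist}. By Theorem \ref{th-wave}, $c^*\lesssim p^\alpha r^{-(m+1)/(2m)}$ for large $p$. Comparing this with Theorem \ref{th-main}(i) proves (i). For (ii), apply Theorem \ref{th-main}(i) with each of the two delays.
\end{proof}

\end{document}
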